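\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\gh}{\mathfrak g}
\newcommand{\bs}{\beta_c^{\mathrm{site}}}
\newcommand{\bb}{\beta_c^{\mathrm{bond}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title{Hammersley's inequality at positive temperature\\ for the Ising model on diluted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper compares the two classical models of a dilute Ising ferromagnet, in which either the vertices or the edges of a graph are kept independently with probability $p$. We allow any locally finite graph, any ferromagnetic couplings and any non-negative fields. We show that the quenched magnetization and two-point function under site dilution never exceed those under bond dilution. Consequently, the critical temperatures satisfy $T_c^{\mathrm{site}}(p)\le T_c^{\mathrm{bond}}(p)$. This extends Hammersley's 1961 comparison of site and bond percolation from zero temperature to all temperatures.

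For bounded-degree graphs in which every edge lies on a short cycle, such as $\mathbb Z^d$ with $d\ge2$, the inequality is strict whenever $p<1$ and $T_c^{\mathrm{bond}}(p)>0$. The proofs rest on a deterministic inequality obtained from random currents: the total loss of magnetization caused by deleting single edges is at most the total loss caused by deleting single vertices.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

\subsubsection{Ising models on diluted graphs}
A ferromagnet with frozen non-magnetic impurities is modelled by an Ising system on a random subgraph of a lattice. Under \emph{site dilution} each spin is present with probability $p$. Under \emph{bond dilution} all spins are present, and each interaction is present with probability $p$. The physics literature on both models is reviewed in \cite{Sti}.

Their rigorous study goes back to Griffiths and Lebowitz \cite{GL}. On $\mathbb Z^d$, each model orders at low temperature precisely when $p$ exceeds the corresponding percolation threshold \cite{Geo,CCF,ACCN}. Each therefore has a critical curve joining that threshold, at zero temperature, to the critical temperature of the pure model, at $p=1$. Bounds on these curves can be found in \cite{FG,Ber,ACCN}.

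\subsubsection{Sites versus bonds}
We ask which of the two curves lies higher. The answer is understood at the two ends.

\begin{itemize}
\item[(a)] At \emph{zero temperature} the question is one of percolation. Hammersley \cite{Ham61} proved that site percolation has the smaller connection probabilities on every graph. The result was extended to mixed site-bond percolation in \cite{McD,Ham80}, and Grimmett and Stacey \cite{GS} proved that the thresholds differ on a broad class of graphs.

\item[(b)] At \emph{weak dilution} there are perturbative predictions \cite{Har,Sti}. On the square lattice, $T_c(p)/T_c(1)$ is expected to behave as $1-1.565(1-p)$ for sites and as $1-1.329(1-p)$ for bonds.
\end{itemize}

Both suggest that site dilution is the more destructive of the two at every temperature. As far as we know, this has not been proved. Hammersley's argument explores a cluster one vertex at a time and needs the unexplored part to be independent of the past, which fails for a Gibbs measure.

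One can instead bound the Ising model above and below by bond percolation with parameters $1-\e^{-2\beta}$ and $\tanh\beta$, as in \cite{ACCN}, and apply \cite{Ham80} in between. For the critical inverse temperatures this gives
\begin{equation}\label{old}
\e^{2\bb(p)}\le 2\,\e^{2\bs(p)}-1 .
\end{equation}
This is the best general comparison known to us. It does not order the two curves, and for small $\beta$ it loses a factor close to $2$. Here we remove the loss and then show that the curves are strictly separated.

\subsection{Dilution models}
Let $G=(V,E)$ be a connected, locally finite, simple graph with a root $o$.

\subsubsection{Site-bond dilution}
Fix $s,b\in(0,1]$. The root is always \emph{occupied}, each other vertex is occupied with probability $s$, and each edge is \emph{retained} with probability $b$, all independently. The diluted graph $G_\omega$ consists of the occupied vertices and the retained edges between them. We write $Q_{s,b}$ both for its law and for the associated expectation. Site dilution is the case $(s,b)=(p,1)$, and bond dilution is the case $(s,b)=(1,p)$.

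Conditioning the root to be occupied can only favor the site model, so it makes our inequalities stronger.

\subsubsection{Graphs with short cycles}
On a tree the cluster of the root has the same law under $Q_{p,1}$ and $Q_{1,p}$. Strict inequalities therefore require cycles.

\begin{cond}[Short cycles]\label{cond}
There are $\Delta,R<\infty$ such that all degrees in $G$ are at most $\Delta$ and every edge lies on a cycle of length at most $R$.
\end{cond}

The condition holds for $\mathbb Z^d$ with $d\ge2$ and, more generally, for every quasi-transitive graph without bridges.

\subsection{Quenched measure and thermodynamic quantities}
Fix couplings $J=(J_e)_{e\in E}$ and fields $h=(h_v)_{v\in V}$, all non-negative and finite. The inverse temperature is absorbed into them.

\begin{definition}[Ising measure]
For a finite subgraph $H$ of $G$, let
\[
Z_H=2^{-|V(H)|}\sum_{\sigma\in\{-1,1\}^{V(H)}}\exp\Big[\sum_{uv\in E(H)}J_{uv}\sigma_u\sigma_v+\sum_{v\in V(H)}h_v\sigma_v\Big],
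\]
and let $\av{\cdot}_H$ be the expectation under the corresponding Gibbs measure. For a general subgraph $H$, we denote by $\av{\cdot}^+_H$ and $\av{\cdot}^{\mathrm{free}}_H$ the limits with plus and free boundary conditions.
\end{definition}

\begin{definition}[Thermodynamic quantities]\mbox{}
\begin{itemize}
\item[(i)] The \emph{quenched magnetization} is
\[
M(s,b;J,h)=Q_{s,b}\big(\av{\sigma_o}^+_{G_\omega}\big).
\]
For constant couplings $\beta$ and constant field $B$ we write $M(s,b;\beta,B)$.
\item[(ii)] For $y\ne o$, the \emph{quenched two-point function} at zero field is
\[
\tau_y(s,b;J)=Q_{s,b}\big(\ind{y\text{ occupied}}\av{\sigma_o\sigma_y}^{\mathrm{free}}_{G_\omega}\big).
\]
The \emph{susceptibility} is $\chi=1+\sum_{y\ne o}\tau_y$.
\item[(iii)] The \emph{critical inverse temperature} is
\[
\beta_c(s,b)=\inf\{\beta>0\colon M(s,b;\beta,0)>0\}\in[0,\infty].
\]
We set $\bs(p)=\beta_c(p,1)$, $\bb(p)=\beta_c(1,p)$ and $T_c=1/\beta_c$.
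\end{itemize}
\end{definition}

\subsection{Results}

\subsubsection{Results for general graphs}
For $a\in(0,1]$, define weakened couplings $J^{a}$ by $\tanh J^a_e=a\tanh J_e$. Our first theorem orders three ways of imposing a factor $a$: on the sites, on the bonds, or on the couplings.

\begin{theorem}[Site-bond comparison]\label{thm:main}
For every $G$, all $J,h\ge0$ and all $s,b,a\in(0,1]$,
\begin{equation}\label{main}
M(as,b;J,h)\ \le\ M(s,ab;J,h)\ \le\ M(s,b;J^a,h).
\end{equation}
The same inequalities hold for each $\tau_y$, and hence for $\chi$.
\end{theorem}

The first inequality is the new one. The second is the familiar concavity bound for bond disorder (see \cite{FG,Ber}), whose short proof we include.

\begin{theorem}[Critical temperatures]\label{thm:tc}
For every $G$ and all $s,b,a\in(0,1]$, with $\tanh\infty=1$,
\[
\tanh\beta_c(as,b)\ \ge\ \tanh\beta_c(s,ab)\ \ge\ \min\{1,\,a^{-1}\tanh\beta_c(s,b)\}.
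\]
In particular, for all $p\in(0,1]$,
\[
T_c^{\mathrm{site}}(p)\ \le\ T_c^{\mathrm{bond}}(p)\ \le\ p\,T_c(1,1).
\]
\end{theorem}

\subsubsection{Results for graphs with short cycles}
Under Condition \ref{cond}, site dilution is dominated even by a bond dilution of lower density.

\begin{theorem}[Improved comparison]\label{thm:imp}
Assume Condition \ref{cond}, and let $p_0\in(0,1)$ and $0<\beta_0<\beta_1<\infty$. There is $\eta=\eta(\Delta,R,p_0,\beta_0,\beta_1)>0$ such that, for all $p\in[p_0,1]$, $\beta\in[\beta_0,\beta_1]$ and $B\in[0,1]$,
\[
M(p,1;\beta,B)\le M(1,p^{1+\eta};\beta,B).
\]
\end{theorem}

\begin{theorem}[Strict inequality of critical temperatures]\label{thm:strict}
Assume Condition \ref{cond}. Then the following hold:
\begin{itemize}
\item[(i)] For each $p_0\in(0,1)$ with $\bs(p_0)<\infty$ there is $\eta>0$ such that
\[
\tanh\bs(p)\ge p^{-\eta}\tanh\bb(p)\qquad\text{for all }p\in[p_0,1].
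\]
In particular, $\bs(p)-\bb(p)\ge c(1-p)$ on $[p_0,1]$ for some $c>0$.
\item[(ii)] If $p\in(0,1)$ and $\bb(p)<\infty$, then $\bs(p)>\bb(p)$.
\end{itemize}
\end{theorem}

Thus, on $\mathbb Z^d$ with $d\ge2$, the site curve lies strictly below the bond curve for all $p$ strictly between the bond percolation threshold and $1$.

\subsection{Discussion}

\subsubsection{Properties of the comparison}
\begin{itemize}
\item[(i)] Take $G$ finite, and let all couplings and the fields on a set $A$ tend to infinity, with zero field elsewhere. Then $\av{\sigma_o}_{G_\omega}$ tends to the indicator that $o$ is connected to $A$. So Theorem \ref{thm:main} contains the percolation inequalities of \cite{Ham61,Ham80}.

\item[(ii)] The comparison is not a general property of ferromagnets. Replace the spins by standard Gaussian variables, on a graph of maximal degree $\Delta$ with $\beta\Delta<1$. The two-point function is then the sum of $\beta^{|\gamma|}$ over all walks $\gamma$ from $o$ to $y$. A walk that visits $k$ distinct vertices and $l$ distinct edges survives dilution with probability $s^{k-1}b^{l}$, and $l\ge k-1$. The site-bond inequality is therefore \emph{reversed}, and strictly so when $G$ has a cycle. Gaussian ferromagnets satisfy the Griffiths, FKG and GHS inequalities, so these alone cannot yield Theorem \ref{thm:main}.

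\item[(iii)] We do not know whether the comparison holds for the XY model or for random-cluster models with $1<q<2$.
\end{itemize}

\subsubsection{Proof strategy}
We move continuously from bond to site dilution and compare the derivatives in $s$ and $b$. Differential inequalities of this type were used for mixed percolation by Chayes and Schonmann \cite{CS}. In percolation the comparison holds because the far endpoint of a pivotal edge is a pivotal vertex.

For the Ising model we express the effect of a deletion through the switching lemma \cite{GHS,Aiz,ADS}, and we condition on the cluster of the root, as in \cite{Aiz,ABF}. This again assigns a direction to each edge. The difficulty is that deleting an edge and deleting its far endpoint lead to two different measures on pairs of currents. The main observation, Lemma \ref{lem:ratio}, is that their weights are ordered cluster by cluster.

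This ordering has a gain whenever the cluster is adjacent to the deleted vertex along a second edge. A local modification, in the spirit of \cite{AG,GS}, shows that such clusters carry a positive fraction of the total weight. This gives the strict inequalities.

\subsubsection{Paper organization}
Section \ref{sec2} treats general graphs and proves Theorems \ref{thm:main} and \ref{thm:tc}. Section \ref{sec3} treats graphs satisfying Condition \ref{cond} and proves Theorems \ref{thm:imp} and \ref{thm:strict}.

\section{Proofs for general graphs}\label{sec2}

Write $\sigma_A=\prod_{v\in A}\sigma_v$. For a finite ferromagnet with non-negative fields, the Griffiths inequalities state that $\av{\sigma_A}$ is non-negative and is non-decreasing in every coupling and every field. The FKG inequality states that increasing functions of $\sigma$ are positively correlated. See \cite[Chapter 3]{FV} for both.

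For a finite graph $H$ containing $o$, put $m_H=\av{\sigma_o}_H$. We denote by $H-e$ the graph with the edge $e$ deleted. Likewise, $H-v$ and $H-S$ are obtained by deleting a vertex $v$ or a vertex set $S$, together with the incident edges and fields.

\subsection{Site-bond comparison: Proof of Theorem \ref{thm:main}}\label{sec21}
The theorem is a consequence of the following inequality, in which no disorder appears.

\begin{proposition}[Deletion inequality]\label{prop:del}
For every finite graph $H$ containing $o$, and all $J,h\ge 0$,
\[
\sum_{e\in E(H)}(m_H-m_{H-e})\ \le\ \sum_{v\in V(H)\setminus\{o\}}(m_H-m_{H-v}).
\]
\end{proposition}

We first prove Theorem \ref{thm:main} subject to Proposition \ref{prop:del}.

\paragraph{Comparison in finite volume.}
Let $\Lambda$ be a finite subgraph of $G$ containing $o$, with arbitrary non-random, non-negative fields. Let $H=\Lambda\cap G_\omega$ and $F(s,b)=Q_{s,b}(m_H)$. Since the occupation and retention variables are independent, $F$ is a polynomial and
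\begin{equation}\label{russo}
\begin{split}
s\,\partial_sF&=Q_{s,b}\Big(\sum_{v\in V(H)\setminus\{o\}}(m_H-m_{H-v})\Big),\\
b\,\partial_bF&=Q_{s,b}\Big(\sum_{e\in E(H)}(m_H-m_{H-e})\Big).
\end{split}
\end{equation}
Proposition \ref{prop:del} gives $s\partial_sF\ge b\partial_bF$. Hence, for $r\in[0,1]$,
\[
\frac{d}{dr}F(a^rs,a^{1-r}b)=(\log a)\,\big(s\partial_sF-b\partial_bF\big)(a^rs,a^{1-r}b)\le0 .
\]
It follows that $F(as,b)\le F(s,ab)$.

\paragraph{Concavity in a single coupling.}
Let $e=uv\in E(H)$ and $t=\tanh J_e$. From $\e^{J_e\sigma_u\sigma_v}=\cosh(J_e)(1+t\sigma_u\sigma_v)$ we get
\[
m_H=m_{H-e}+\frac{t\,\big(\av{\sigma_o\sigma_u\sigma_v}_{H-e}-m_{H-e}\av{\sigma_u\sigma_v}_{H-e}\big)}{1+t\av{\sigma_u\sigma_v}_{H-e}} .
\]
By the Griffiths inequalities, both the bracket in the numerator and $\av{\sigma_u\sigma_v}_{H-e}$ are non-negative. Thus $m_H$ is concave in $t$.

Retaining an edge with probability $ab$ is the same as retaining it with probability $b$ and then multiplying $t$ by an independent Bernoulli$(a)$ variable. By Jensen's inequality, replacing these variables by their mean $a$, one edge at a time, can only increase the expectation. This proves the second inequality of \eqref{main} in $\Lambda$.

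\paragraph{Thermodynamic limit of the magnetization.}
Let $B_n$ be the ball of radius $n$ around $o$. Let $\Lambda_n$ be any finite subgraph containing all edges that meet $B_n$, and give it the non-random fields
\begin{equation}\label{fields}
h^n_v=h_v+\sum_{e\ni v,\ e\notin E(\Lambda_n)}J_e .
\end{equation}
Fix $\omega$ and couplings $J'\le J$. Let $m^n$ be the magnetization at $o$ in $\Lambda_n\cap G_\omega$ with couplings $J'$ and fields $h^n$. We claim that $m^n$ converges to the plus magnetization of $G_\omega$ with couplings $J'$ and fields $h$.

For the upper bound, note that $h^n=h$ on $B_n$. Sending the fields outside $B_n$ to infinity shows that $m^n$ is at most the magnetization in $B_n\cap G_\omega$ with plus boundary condition.

For the lower bound, start from the plus measure in a ball much larger than $\Lambda_n$. For each edge $uv$ of this system that is not in $\Lambda_n$, multiply the density by
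\[
\exp\big[J'_{uv}(\sigma_u+\sigma_v-\sigma_u\sigma_v)\big].
\]
This function is increasing, so by the FKG inequality the magnetization does not decrease. Its effect is to replace the edge by a field $J'_{uv}$ at each endpoint. Afterwards $\Lambda_n\cap G_\omega$ is decoupled from the rest and has fields at most $h^n$. So $m^n$ is at least the plus magnetization, and the claim follows.

We apply the claim with $J'=J$ and with $J'=J^a$. By bounded convergence, the finite-volume inequalities pass to the limit and give \eqref{main}.

\paragraph{The two-point function.}
In a finite graph, take $h_y=1$ and all other fields zero. Then $m_H$ equals $\tanh(1)$ times the zero-field correlation $\av{\sigma_o\sigma_y}_H$ if $y\in V(H)$, and $m_H=0$ otherwise. The finite-volume inequalities thus hold for the two-point function. Letting $\Lambda$ increase to $G$ gives the statement for $\tau_y$. \qed

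\subsection{Deleting edges and vertices: Proof of Proposition \ref{prop:del}}

\paragraph{Random currents.}
Add to $H$ a ghost vertex $\gh$, joined to each $v$ by an edge with coupling $J_{v\gh}=h_v$, and call the resulting graph $\widehat H$. A \emph{current on $H$} is a map $n\colon E(\widehat H)\to\{0,1,2,\dots\}$. Its weight is $w(n)=\prod_eJ_e^{n_e}/n_e!$. Its \emph{sources} $\partial n$ are the vertices $v\in V(H)$ at which $\sum_{e\ni v}n_e$ is odd. Expanding the exponentials gives
\begin{equation}\label{cur}
Z_H=\sum_{\partial n=\varnothing}w(n),\qquad Z_H^v:=Z_H\av{\sigma_v}_H=\sum_{\partial n=\{v\}}w(n).
\end{equation}

Let $H'$ be a subgraph of $H$ containing $o$. Given currents $n$ on $H$ and $n'$ on $H'$, let $\mathcal C$ be the set of vertices connected to $o$ by edges of $\widehat{H'}$ on which $n+n'>0$. The switching lemma for nested graphs \cite[Lemma 2.2]{ADS} states that
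\[
Z_HZ^o_{H'}=\sum_{\partial n=\{o\},\ \partial n'=\varnothing}w(n)w(n')\,\ind{\gh\in\mathcal C}.
\]
Subtracting this from $Z_H^oZ_{H'}$, we obtain
\begin{equation}\label{switch}
Z_HZ_{H'}\,(m_H-m_{H'})=\sum_{\partial n=\{o\},\ \partial n'=\varnothing}w(n)w(n')\,\ind{\gh\notin\mathcal C}.
\end{equation}

\paragraph{Decomposition according to the cluster of the root.}
A \emph{triple of $H$} is a tuple $(u,v,S)$ with
\[
uv\in E(H),\qquad S\subseteq V(H),\qquad o,u\in S,\qquad v\notin S .
\]
Let $W_H(S,u)$ be the sum of $w(n)w(n')$ over all pairs of currents such that
\begin{itemize}
\item both are supported on edges of $H$ with both endpoints in $S$, so in particular they vanish on ghost edges;
\item $\partial n=\{o\}\triangle\{u\}$ and $\partial n'=\varnothing$;
\item the edges with $n+n'>0$ connect all of $S$.
\end{itemize}
For a triple of $H$, define
\begin{align}
d_H(u,v,S)&=\sinh(J_{uv})\,W_H(S,u)\,\frac{Z^v_{H-S}\,Z_{H-S}}{Z_H\,Z_{H-uv}}\ \ge 0,\label{defd}\\
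K_H(u,v,S)&=\prod_{y\in S\setminus\{u\}\colon yv\in E(H)}\cosh J_{yv}\ \ge1 .\label{defK}
\end{align}
We set $d_H(u,v,S)=0$ if $(u,v,S)$ is not a triple of $H$.

\begin{lemma}[Deleting an edge]\label{lem:edge}
For every $e=uv\in E(H)$,
\[
m_H-m_{H-e}=\sum_S d_H(u,v,S)+\sum_S d_H(v,u,S).
\]
\end{lemma}

\begin{proof}
Use \eqref{switch} with $H'=H-e$, and sum over the values $S\subseteq V(H)$ of $\mathcal C$. Both currents vanish on all edges leaving $S$, ghost edges included, except that $n_e$ is unconstrained. Since $S$ contains exactly one source of $n$, the total of $n$ over the edges leaving $S$ is odd. Hence exactly one endpoint of $e$ lies in $S$, and $n_e$ is odd.

Suppose that $u\in S$ and $v\notin S$. The sum then factorizes as follows:
\begin{itemize}
\item[(1)] the odd values of $n_e$ give $\sinh J_{uv}$;
\item[(2)] the currents inside $S$ give $W_H(S,u)$;
\item[(3)] the restriction of $n$ to $H-S$ has source set $\{v\}$ and gives $Z^v_{H-S}$;
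\item[(4)] the restriction of $n'$ to $H-S$ has no sources and gives $Z_{H-S}$.
\end{itemize}
Dividing by $Z_HZ_{H-e}$ gives $d_H(u,v,S)$. The case $v\in S$, $u\notin S$ is symmetric.
\end{proof}

\paragraph{Comparison of the two normalizations.}
When $v$ is deleted, the second current lives on $H-v$ rather than on $H-uv$. The next lemma shows that this change increases the weight of every cluster.

\begin{lemma}[Ratios of partition functions]\label{lem:ratio}
For every triple $(u,v,S)$ of $H$,
\[
\frac{Z_{H-S-v}}{Z_{H-v}}\ \ge\ K_H(u,v,S)\,\frac{Z_{H-S}}{Z_{H-uv}} .
\]
\end{lemma}

\begin{proof}
Write $K=K_H(u,v,S)$. With $y$ ranging over the neighbors of $v$ in $H$, put
\[
X=h_v+\sum_{y\notin S}J_{yv}\sigma_y,\qquad X'=\sum_{y\in S\setminus\{u\}}J_{yv}\sigma_y .
\]
Averaging over $\sigma_v$ gives
\[
\frac{Z_{H-uv}}{Z_{H-v}}=\av{\cosh(X+X')}_{H-v},\qquad \frac{Z_{H-S}}{Z_{H-S-v}}=\av{\cosh X}_{H-S-v}.
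\]
Expand $\e^{\pm J\sigma}=\cosh J\pm\sigma\sinh J$. This shows that $\cosh X$, $\sinh X$, $\sinh X'$ and $\cosh X'-K$ are linear combinations of the monomials $\sigma_A$ with non-negative coefficients. The same is then true of
\[
\cosh(X+X')-K\cosh X=(\cosh X'-K)\cosh X+\sinh X'\sinh X .
\]
By the positivity and then the monotonicity of $\av{\sigma_A}$,
\[
\av{\cosh(X+X')}_{H-v}\ \ge\ K\av{\cosh X}_{H-v}\ \ge\ K\av{\cosh X}_{H-S-v}.
\]
Rearranging proves the lemma.
\end{proof}

\begin{lemma}[Deleting a vertex]\label{lem:vertex}
For every $v\in V(H)\setminus\{o\}$,
\[
m_H-m_{H-v}\ \ge\ \sum_{u,S}K_H(u,v,S)^2\,d_H(u,v,S),
\]
where the sum is over all $u$ and $S$ such that $(u,v,S)$ is a triple of $H$.
\end{lemma}

\begin{proof}
Use \eqref{switch} with $H'=H-v$, and sum over the values $S\subseteq V(H)\setminus\{v\}$ of $\mathcal C$. Both currents vanish on all edges leaving $S$, except that $n$ is unconstrained on the edges between $S$ and $v$.

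All terms are non-negative, so we may keep only those in which $n$ is odd on exactly one of these edges, say $uv$. Different pairs $(u,S)$ correspond to disjoint sets of terms. For given $(u,S)$ the sum factorizes:
\begin{itemize}
\item[(1)] the edge $uv$ gives $\sinh J_{uv}$;
\item[(2)] the other edges between $S$ and $v$ carry even values and give $K_H(u,v,S)$;
\item[(3)] the currents inside $S$ give $W_H(S,u)$;
\item[(4)] the restriction of $n$ to $H-S$ gives $Z^v_{H-S}$, and that of $n'$ to $H-S-v$ gives $Z_{H-S-v}$.
\end{itemize}
Therefore
\[
m_H-m_{H-v}\ge\sum_{u,S}\sinh(J_{uv})\,K_H(u,v,S)\,W_H(S,u)\,\frac{Z^v_{H-S}}{Z_H}\cdot\frac{Z_{H-S-v}}{Z_{H-v}} .
\]
Applying Lemma \ref{lem:ratio} to the last fraction completes the proof.
\end{proof}

\paragraph{Completion of the proof of Proposition \ref{prop:del}.}
In any triple we have $v\ne o$, because $o\in S$. Summing Lemma \ref{lem:edge} over the edges and Lemma \ref{lem:vertex} over the vertices gives
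\begin{align}
\sum_{e}(m_H-m_{H-e})&=\sum_{(u,v,S)}d_H(u,v,S),\label{sumE}\\
\sum_{v\ne o}(m_H-m_{H-v})&\ge\sum_{(u,v,S)}K_H(u,v,S)^2\,d_H(u,v,S),\label{sumV}
\end{align}
where both sums on the right run over all triples of $H$. Since $K_H\ge1$, the proposition follows. \qed

\subsection{Critical temperatures: Proof of Theorem \ref{thm:tc}}
By the first inequality in \eqref{main}, $M(as,b;\beta,0)>0$ implies $M(s,ab;\beta,0)>0$. Hence $\beta_c(as,b)\ge\beta_c(s,ab)$.

By the second, $M(s,ab;\beta,0)>0$ implies $a\tanh\beta\ge\tanh\beta_c(s,b)$. If $\beta_c(s,ab)<\infty$, take the infimum over such $\beta$; otherwise there is nothing to prove. This gives the first display of the theorem.

For the second display, take $s=b=1$ and $a=p$. By concavity, $\tanh(p\beta)\ge p\tanh\beta$, so that $p\,\bb(p)\ge\beta_c(1,1)$. \qed

\section{Proofs for graphs with short cycles}\label{sec3}

In this section Condition \ref{cond} is in force and $J_e=\beta\in[\beta_0,\beta_1]$ for all $e$. The letters $c$ and $C$ denote positive constants that depend only on $\Delta,R,p_0,\beta_0,\beta_1$ and may change from line to line.

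\subsection{Improved comparison: Proof of Theorem \ref{thm:imp}}
Let $\Lambda$ be a finite subgraph containing $o$, and suppose that each edge $e$ of $\Lambda$ lies on a cycle $\gamma_e\subseteq\Lambda$ of length at most $R$. We fix these cycles. Let the fields satisfy $0\le h_v\le1+\Delta\beta_1$. As before, $H=\Lambda\cap G_\omega$ and $F(s,b)=Q_{s,b}(m_H)$.

\begin{proposition}[Strict differential inequality]\label{prop:strict}
There is $\eta\in(0,1]$, depending only on $\Delta,R,p_0,\beta_0,\beta_1$, such that
\[
s\,\partial_sF\ \ge\ (1+\eta)\,b\,\partial_bF\qquad\text{for all }s,b\in[p_0^2,1].
\]
\end{proposition}

\noindent\emph{Proof of Theorem \ref{thm:imp} subject to Proposition \ref{prop:strict}.}
For $p\in[p_0,1]$ and $r\in[0,1]$, the point $(p^r,p^{(1+\eta)(1-r)})$ lies in $[p_0^2,1]^2$. The derivative of $F$ along this path is
\[
(\log p)\big(s\partial_sF-(1+\eta)\,b\partial_bF\big)\le0 .
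\]
Hence $F(p,1)\le F(1,p^{1+\eta})$.

For each edge meeting $B_n$, choose a cycle of length at most $R$ through it, and let $\Lambda_n$ be the union of these cycles. With the fields \eqref{fields}, the graph $\Lambda_n$ satisfies the assumptions above. Passing to the limit as in Section \ref{sec21} proves the theorem. \qed

\paragraph{Strategy for the strict differential inequality.}
Call a triple $(u,v,S)$ of $H$ \emph{double} if $v$ has at least two $H$-neighbors in $S$. For such a triple, $K_H^2-1\ge\sinh^2\beta$. By \eqref{russo}, \eqref{sumE} and \eqref{sumV},
\begin{equation}\label{gain}
\begin{split}
b\,\partial_bF&=Q_{s,b}\Big(\sum_{\text{all triples}}d_H\Big),\\
s\,\partial_sF-b\,\partial_bF&\ge\sinh^2(\beta_0)\,Q_{s,b}\Big(\sum_{\text{double triples}}d_H\Big).
\end{split}
\end{equation}
It remains to bound the first expectation by a constant times the second. We first arrange for the cycle $\gamma_{uv}$ to be present in $H$, and then enlarge $S$ along that cycle.

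We use the following bounds for finite graphs $\Gamma'\subseteq\Gamma$ and $v\in V(\Gamma')$:
\begin{equation}\label{Zb}
Z^v_{\Gamma'}\le Z^v_\Gamma,\qquad
Z_{\Gamma'}\le Z_\Gamma\le Z_{\Gamma'}\exp\Big[\beta\,|E(\Gamma)\setminus E(\Gamma')|+\sum_{y\in V(\Gamma)\setminus V(\Gamma')}h_y\Big].
\end{equation}
The first two inequalities follow from \eqref{cur}, and the last from the definition of $Z_\Gamma$.

\paragraph{Adding a cycle to the environment.}

\begin{lemma}[Cost of a cycle]\label{lem:open}
For every ordered pair $(u,v)$ with $uv\in E(\Lambda)$, and all $s,b\in[p_0^2,1]$,
\[
Q_{s,b}\Big(\sum_Sd_H(u,v,S)\Big)\le C\,Q_{s,b}\Big(\ind{\gamma_{uv}\subseteq H}\sum_Sd_H(u,v,S)\Big).
\]
\end{lemma}

\begin{proof}
Let $H^+\supseteq H$ be the diluted graph obtained by declaring all vertices of $\gamma_{uv}$ occupied and all its edges retained. It has at most $R$ more vertices and at most $R\Delta$ more edges than $H$.

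Every triple $(u,v,S)$ of $H$ is a triple of $H^+$, and $W_H(S,u)\le W_{H^+}(S,u)$. By \eqref{Zb}, passing from $H$ to $H^+$ does not decrease the numerator in \eqref{defd}, and multiplies the denominator by at most $C$. Hence
\[
d_H(u,v,S)\le C\,d_{H^+}(u,v,S).
\]
Finally, $H^+$ has the law of $H$ conditioned on the event $\{\gamma_{uv}\subseteq H\}$, which has probability at least $p_0^{4R}$.
\end{proof}

\paragraph{A last-exit bound.}

\begin{lemma}[Last exit from a small set]\label{lem:exit}
Let $\Gamma$ be a subgraph of $\Lambda$, and let $v\in A\subseteq V(\Gamma)$ with $|A|\le R$. For $y\in A$, put $\Gamma_y=\Gamma-(A\setminus\{y\})$. Then
\[
Z^v_\Gamma Z_\Gamma\le C\sum_{y\in A}Z^y_{\Gamma_y}Z_{\Gamma_y}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the random-cluster measure on $\widehat\Gamma$ with cluster weight $2$ and edge parameters $1-\e^{-2J_e}$. We use three standard facts \cite[Chapters 1 and 3]{Gri}:
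\begin{itemize}
\item $\av{\sigma_v}_\Gamma=\phi(v\leftrightarrow\gh)$;
\item given the states of the other edges, $e$ is closed with probability at least $\e^{-2J_e}$;
\item given that a set of edges is closed, the other edges follow the random-cluster measure of the remaining graph.
\end{itemize}

For $y\in A$, let $\mathcal E_y$ be the event that an open path joins $y$ to $\gh$ and avoids $A\setminus\{y\}$. Let $\mathcal D_y$ be the event that all edges of $\widehat\Gamma$ meeting $A\setminus\{y\}$ are closed. There are at most $R(\Delta+1)$ such edges, their couplings are bounded, and $\mathcal E_y$ does not depend on them. Therefore
\[
\phi(\mathcal E_y)\le C\phi(\mathcal E_y\cap\mathcal D_y)\le C\phi(\mathcal E_y\mid\mathcal D_y)=C\av{\sigma_y}_{\Gamma_y}.
\]
An open path from $v$ to $\gh$ has a last vertex in $A$, so $\{v\leftrightarrow\gh\}\subseteq\bigcup_{y\in A}\mathcal E_y$. This gives
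\[
\av{\sigma_v}_\Gamma\le C\sum_{y\in A}\av{\sigma_y}_{\Gamma_y}.
\]
Multiply by $Z_\Gamma^2$, and use $Z_\Gamma\le CZ_{\Gamma_y}$ from \eqref{Zb}.
\end{proof}

\paragraph{Enlarging the cluster along the cycle.}

\begin{lemma}[Reduction to double triples]\label{lem:double}
For every subgraph $H$ of $\Lambda$ containing $o$,
\[
\sum_{(u,v,S)\colon\gamma_{uv}\subseteq H}d_H(u,v,S)\le C\sum_{\text{\rm double triples}}d_H .
\]
\end{lemma}

\begin{proof}
Fix a triple $(u,v,S)$ with $\gamma_{uv}\subseteq H$. List the vertices of this cycle in cyclic order as $y_{-1}=u$, $y_0=v$, $y_1,y_2,\dots$. Let $k\ge0$ be minimal with $y_{k+1}\in S$. It exists, and $k<R$, because the cycle returns to $u\in S$. The set $A=\{y_0,\dots,y_k\}$ is disjoint from $S$. For $0\le j\le k$, put
\[
S_j=S\cup(A\setminus\{y_j\}).
\]
Then $(y_{j-1},y_j,S_j)$ is a triple of $H$. It is double, since $y_{j-1}$ and $y_{j+1}$ are distinct neighbors of $y_j$ and both lie in $S_j$.

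We compare the factors in \eqref{defd}. Take a pair $(n,n')$ contributing to $W_H(S,u)$, and extend it to $S_j$ by setting
\begin{itemize}
\item $n=1$ on the edges $y_{i-1}y_i$ with $0\le i\le j-1$;
\item $n=2$ on the edges $y_iy_{i+1}$ with $j+1\le i\le k$;
\item all other new values of $n$ and $n'$ equal to zero.
\end{itemize}
The extended pair connects $S_j$, and its first current has source set $\{o\}\triangle\{y_{j-1}\}$. The extension is injective and multiplies the weight by $\beta^j(\beta^2/2)^{k-j}\ge c$. Thus
\[
W_H(S,u)\le C\,W_H(S_j,y_{j-1})\qquad\text{for every }0\le j\le k .
\]
Next, Lemma \ref{lem:exit} with $\Gamma=H-S$ gives
\[
Z^v_{H-S}Z_{H-S}\le C\sum_{j=0}^kZ^{y_j}_{H-S_j}Z_{H-S_j}.
\]
Finally, $Z_{H-y_{j-1}y_j}\le Z_H\le\e^{\beta}Z_{H-uv}$ by \eqref{Zb}. Together these bounds show that
\begin{equation}\label{surg}
d_H(u,v,S)\le C\sum_{j=0}^kd_H(y_{j-1},y_j,S_j).
\end{equation}

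It remains to count how often a given double triple $(u',v',S')$ occurs on the right of \eqref{surg}. The vertex $v$ is within distance $R$ of $v'$, which leaves at most $C$ choices for $(u,v)$. There are at most $R$ choices for $k$. These data determine $A$, and then $S=S'\setminus A$. So each double triple occurs at most $C$ times, and summing \eqref{surg} proves the lemma.
\end{proof}

\paragraph{Completion of the proof of Proposition \ref{prop:strict}.}
Sum Lemma \ref{lem:open} over $(u,v)$ and apply Lemma \ref{lem:double}. This gives
\[
Q_{s,b}\Big(\sum_{\text{all triples}}d_H\Big)\le C\,Q_{s,b}\Big(\sum_{\text{double triples}}d_H\Big).
\]
By \eqref{gain}, the proposition holds with $\eta=\min\{1,\sinh^2(\beta_0)/C\}$. \qed

\subsection{Strict inequality of critical temperatures: Proof of Theorem \ref{thm:strict}}
Choose $\beta_0>0$ with $1-\e^{-2\beta_0}<1/\Delta$. For $\beta\le\beta_0$, the random-cluster measure on any subgraph of $G$ is dominated by subcritical bond percolation \cite[Chapter 3]{Gri}. Hence $\beta_c(s,b)\ge\beta_0$ for all $s$ and $b$.

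Put $\beta_1=\bs(p_0)+1$, and let $\eta$ be given by Theorem \ref{thm:imp}. Fix $p\in[p_0,1]$. By Theorem \ref{thm:tc}, $\bs(p)\le\bs(p_0)<\beta_1$. For $\beta\in(\bs(p),\beta_1]$, define $\beta'$ by $\tanh\beta'=p^\eta\tanh\beta$. Theorem \ref{thm:imp} and the second inequality in \eqref{main}, with $a=p^\eta$, give
\[
0<M(p,1;\beta,0)\le M(1,p^{1+\eta};\beta,0)\le M(1,p;\beta',0).
\]
Therefore $\tanh\bb(p)\le p^\eta\tanh\beta$. Letting $\beta\downarrow\bs(p)$ proves the first claim of (i). Since $\tanh$ is $1$-Lipschitz, it follows that
\[
\bs(p)-\bb(p)\ge(p^{-\eta}-1)\tanh\beta_0\ge\eta\,(1-p)\tanh\beta_0 ,
\]
which is the second claim.

Part (ii) is immediate if $\bs(p)=\infty$. Otherwise it follows from (i) with $p_0=p$. \qed

\end{document}
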